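\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\Sym}{\hat{\mathcal S}}
\newcommand{\Ks}{K^+(G)}
\newcommand{\one}{\mathbf 1}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{fact}[subsubsection]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{exa}[subsubsection]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Definable sets in discrete dp-minimal groups]{Definable sets up to definable bijections in discrete dp-minimal ordered abelian groups}
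\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a discretely ordered abelian group with $G/pG$ finite for every prime $p$. We give a presentation of the Grothendieck semiring of $G$ and complete invariants for its definable sets up to definable bijection, extending the theorem of Cluckers and Halupczok on $\ZZ$-groups. We also determine which of these groups have the definable Cantor--Schr\"oder--Bernstein property.
\end{abstract}

\maketitle

\section{Introduction}

Cluckers and Halupczok \cite{CH18} determined when two definable sets in a $\ZZ$-group are in definable bijection; the case of $\ZZ$ itself goes back to \cite{Clu}. A $\ZZ$-group is a discretely ordered abelian group $G$ with $[G:pG]=p$ for every prime $p$. Here we only ask that these indices be finite. For all such discretely ordered groups, we
\begin{enumerate}
\item classify the definable sets up to definable bijection;
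\item decide whether two definable sets that embed definably into each other must be in definable bijection.
\end{enumerate}
This covers every discretely ordered abelian group of finite rational rank, for instance the lexicographic powers $\ZZ^r$, which are the value groups of higher local fields.

The classification (Theorem~\ref{thm.main}) consists of an isomorphism $\Phi$ from an explicitly presented semiring $S$ onto the Grothendieck semiring $\Ks$, together with a test for equality in $S$. The generators correspond to subsets of the line. Beyond the relations familiar from $\ZZ$-groups, three kinds occur:
\begin{itemize}
\item an interval $[0,a)$, with $a\in G$ outside the largest convex subgroup that is a $\ZZ$-group, is in bijection with two copies of itself;
\item reflecting an interval with an end point in $G\otimes\QQ$, or splitting it into congruence classes, gives distribution relations;
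\item slicing a triangle in two directions gives a quadratic relation.
\end{itemize}
For a $\ZZ$-group, the theorem specialises to the main theorem of \cite{CH18}. Only the bounded part of that theorem is used in the proof.

The last two kinds of relations govern an invariant that has no counterpart in $\ZZ$-groups. In the lexicographic product $\ZZ[\sqrt2]\times\ZZ$, the half-lines $\{x\mid x>0\}$ and $\{x\mid 3x>(1,0)\}$ embed into each other by translations, and their squares are in definable bijection. Nevertheless, they are not in definable bijection. The obstruction is that the Clausen function $\sum_n n^{-2}\sin(n\theta)$ does not vanish at $2\pi/3$ (Example~\ref{ex.clausen}). In general, the answer to (2) is positive exactly when each non-zero densely ordered quotient of $G$ by a convex subgroup has a non-zero $p$-divisible convex subgroup for some prime $p$ (Corollary~\ref{cor.csb}).

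The decomposition into cuboids in \cite{CH18} uses that definably closed sets are elementary substructures, which is not available here. Instead, we squeeze each piece of a definable set between two comparable cuboids, and we compute the difference with a one-variable formula that holds uniformly in families. For injectivity, we construct an integral that records the end points of intervals, and we combine it with the hyper-cardinality and a version of the multidimension of \cite{CH18}.

\medskip

The Grothendieck \emph{rings} of ordered abelian groups are known. The divisible case is due to Kageyama and Fujita \cite{KF}. After work of Bhardwaj and Moonen on subgroups of $\QQ$ \cite{BM}, Boissonneau, Stout and Vermeulen \cite{BSV} proved that the ring is trivial for all non-divisible groups. They raise the problem of computing the semiring, which they consider out of reach in general, and they propose dp-minimal groups of rank~$1$ as a test case. We solve the problem for discrete dp-minimal groups of any rank. Densely ordered groups are not treated.

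Several ingredients have antecedents. The form of the presentation, the notion of eating, the ranks in Lemma~\ref{lem.shape} and the comparison of two partitions in Subsection~\ref{sec.proof} come from \cite{CH18}. Distribution relations, and their solutions by Fourier series, are classical \cite{Kub,Mil}. Our quadratic relation has the form of Manin's three-term relation for modular symbols \cite{Man}. Relations of this type arise from subdivisions of cones in \cite{KPT}, and a special case of ours corresponds to the decomposition of the square of a half-line in \cite{BSV}. Constructing an invariant one variable at a time and then proving a Fubini theorem is a standard method of motivic integration; see \cite{HK}.

\medskip

Section~\ref{sec.statement} contains the definitions and the main theorem. We construct $\Phi$ in Section~\ref{sec.constr}, and prove that it is surjective and injective in Sections~\ref{sec.surj} and~\ref{sec.inj}. Corollaries and examples follow in Section~\ref{sec.cons}.

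\subsection{On dp-minimal ordered abelian groups}
An ordered abelian group $G$ is dp-minimal if and only if all $G/pG$ are finite \cite[Proposition~5.1]{JSW}. We only use the algebraic condition. Such a group can have infinitely many definable convex subgroups, but it has finite spines in the sense of \cite{HH}. The quantifier elimination of \cite{CH11} therefore takes a simple form, recalled in Subsection~\ref{sec.recall}.

\section{Precise statement of the results}\label{sec.statement}

\subsection{Conventions, levels and scales}

Throughout, $G$ is an ordered abelian group with least positive element $1$, and $G/pG$ is finite for all primes $p$. Definable sets are those of $(G,0,+,-,<)$, with parameters. An \emph{embedding} is a definable injection. The classes $[X]$ of definable sets up to definable bijection form the semiring $\Ks$ under disjoint union and product. Put $Q:=G\otimes\QQ$. Even for $a,b\in Q$, the intervals $(a,b)$ and $[a,b)$ consist of elements of $G$. The letter $m$ denotes a positive integer.

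Let $H$ be a convex subgroup of $G$. Then $\QQ H$ is convex in $Q$ and $\QQ H\cap G=H$. The index $\iota_H(m):=[H:mH]$ is finite and completely multiplicative in $m$. If $H\ne0$, it is divisible by $m$, since $1$ has order $m$ in $H/mH$. Let $R\supseteq\ZZ$ be the largest convex subgroup with $R/\ZZ$ divisible. It is a $\ZZ$-group, and we put $N:=R_{\ge0}$.

Let $T:=Q/G$, and let $T(H)\cong\QQ H/H$ be the image of $\QQ H$ in $T$. This group is divisible, and its $m$-torsion has order $\iota_H(m)$. We use the same letter for an element of $Q$ and its image in $T$. The \emph{level} $\lev(a)$ of $a\in Q\setminus G$ is the largest convex subgroup $H$ with $a\notin T(H)$. For $g\in G_{>0}$,
\begin{equation}\label{eq.level}
g\in\lev(a)\iff(a,a+g)=\emptyset\iff(a-g,a)=\emptyset,
\end{equation}
because by translation each of the last two conditions says that $(a-mg,a+mg)$ is empty for all $m$. Thus levels are definable. Conversely, by \cite[Proposition~3.3]{HH}, the set $\cH$ of definable convex subgroups consists of $G$ and the levels. (Note that $0=\lev(1/2)$.) Since $T(R)=T(\ZZ)$, every non-zero $H\in\cH$ contains $R$.

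For a convex subgroup $H\ne G$, put
\[
T_H:=\Bigl(\bigcap_{K\supsetneq H}T(K)\Bigr)\Big/\,T(H),
\]
where $K$ runs over convex subgroups. The non-zero elements of $T_H$ are the classes $\bar a$ of the elements $a$ of level $H$. The group $T_H$ is divisible: for $a$ in the intersection, the sets $\{b\in T(K)\mid mb=a\}$ form a chain of non-empty finite sets.

\begin{defn}
A \emph{width} is either a member of $\cH$ or the archimedean class $\langle a\rangle$ of some $a\in Q_{>0}$. We extend the natural orders on these two sets to a total order by declaring $\langle a\rangle<H$ if $a\in\QQ H$, and $H<\langle a\rangle$ otherwise.

For $\sigma=H\in\cH$, put $G_\sigma:=H$, and call a subset of $Q$ \emph{$\sigma$-bounded} if it lies in $\QQ H$. For $\sigma=\langle a\rangle$ with $a\in G$, let $G_\sigma$ be the convex hull of $\ZZ a$ in $G$, and call a subset of $Q$ \emph{$\sigma$-bounded} if it is bounded in absolute value by some $ma$.

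An archimedean class $\sigma$ is \emph{degenerate} if $G_\sigma/H\cong\ZZ$, where $H$ is the largest proper convex subgroup of $G_\sigma$. All other widths are called \emph{scales}. The scale $0$ and the scales $\langle a\rangle$ with $a\in R$ are \emph{short}; the other scales are \emph{long}.
\end{defn}

There are only finitely many degenerate classes, since the corresponding subgroups $H$ are levels of elements of order $2$ in $T$. For any other archimedean class $\sigma$, the group $G_\sigma/H$ is isomorphic to a dense subgroup of $\RR$. Hence, for $a,b\in\QQ G_\sigma$,
\begin{equation}\label{eq.dense}
b-a\in\sigma\implies(a,b)\text{ meets every coset of }mG_\sigma\text{ in }G_\sigma.
\end{equation}
Every short scale is below every long one. If an archimedean scale $\sigma$ is long, then $\iota_{G_\sigma}(p)>p$ for some prime $p$. Moreover, $\sigma$ then lies above a non-zero member of $\cH$, namely the level of any element of $T(G_\sigma)\setminus T(\ZZ)$.

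\begin{defn}
A \emph{segment} of scale $\sigma$ is the set $H_{\ge0}$ if $\sigma=H\in\cH$, and a set $[0,a)$ with $a\in G\cap\sigma$ otherwise. A \emph{cuboid} is a finite product of segments. A \emph{shape} is a weakly decreasing sequence of scales that is eventually $0$, and its \emph{degree} is its number of long entries. Shapes are ordered componentwise. The shape of a cuboid lists the scales of its factors.
\end{defn}

For any scale $\sigma$, a $\sigma$-bounded definable subset of $G$ embeds into a segment of scale $\sigma$. (For $\sigma\in\cH$, send $x\ge0$ to $2x$ and $x<0$ to $-2x-1$.)

\subsection{Some groups, algebras and semirings}

\begin{defn}
Let $H\in\cH\setminus\{G\}$. If $G/H$ is densely ordered, let $U_H$ be the abelian group with generators $e_H(\alpha)$, for $\alpha\in T_H$, and relations
\begin{equation}\label{eq.dist}
e_H(-\alpha)=-e_H(\alpha),\qquad
e_H(\alpha)=\iota_H(m)\sum_{m\beta=\alpha}e_H(\beta)\quad(m\ge1).
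\end{equation}
If $G/H$ is discrete, put $U_H:=0$ and $e_H:=0$. Set $U:=\bigoplus_HU_H$ and $U_{<\sigma}:=\bigoplus_{H<\sigma}U_H$.

A convex subgroup $H\ne G$ is \emph{wild} if $G/H$ is densely ordered and there is no prime $p$ for which $G/H$ has a non-zero $p$-divisible convex subgroup.
\end{defn}

\begin{lem}\label{lem.U}
There are finitely many wild subgroups, and they belong to $\cH$. Each $U_H$ is a $\QQ$-vector space, and it is non-zero if and only if $H$ is wild.
\end{lem}

\begin{proof}
The $p$-torsion of $T_H$ is the intersection of the $p$-torsion subgroups of the groups $T(K)/T(H)$ for $K\supsetneq H$. These form a chain of finite groups, of orders $[K/H:p(K/H)]$. So $H$ is wild if and only if $G/H$ is dense and $T_H$ has $p$-torsion for every $p$. As $T(H)$ is divisible, a wild $H$ is the level of one of the finitely many elements of order $2$ in $T$.

Let $G/H$ be dense; in particular $H\ne0$. On the free abelian group, the operators $\tau_m\colon e_H(\alpha)\mapsto\sum_{m\beta=\alpha}e_H(\beta)$ commute with each other and with $e_H(\alpha)\mapsto e_H(-\alpha)$. They therefore act on $U_H$, where $\iota_H(m)\tau_m$ is the identity. Since $m$ divides $\iota_H(m)$, multiplication by $m$ is invertible on $U_H$. In particular, $e_H(0)=0$.

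If $T_H$ has no $p$-torsion, then $e_H(p\alpha)=\iota_H(p)e_H(\alpha)$. Given $\alpha$, choose $k\ge1$ with $p^k\alpha=\alpha$. Then $(\iota_H(p)^k-1)e_H(\alpha)=0$, so $U_H=0$.

If $H$ is wild, the divisible group $T_H$ contains a copy of $\QQ/\ZZ$. Define $F\colon T_H\to\RR$ to be $0$ outside this copy, and on it put
\begin{equation}\label{eq.F}
F(\alpha):=\sum_{n\ge1}\frac{\sin(2\pi n\alpha)}{n\,\iota_H(n)}.
\end{equation}
Since $\iota_H(n)\ge n$, the series converges uniformly to a non-zero continuous function on $\RR/\ZZ$, so $F\ne0$. Summing over the solutions of $m\beta=\alpha$ in $\QQ/\ZZ$ kills the terms with $m\nmid n$ and gives $F(\alpha)/\iota_H(m)$. Thus $F$ satisfies \eqref{eq.dist}, and $U_H\ne0$.
\end{proof}

\begin{defn}
Let $E=\bigoplus_{k\ge0}E_k$ be the quotient of the symmetric $\QQ$-algebra of $U$ by the ideal generated by the elements
\[
r_H(\alpha,\beta):=e_H(\alpha)e_H(\beta)-e_H(\alpha+\beta)\bigl(e_H(\alpha)+e_H(\beta)\bigr)\qquad(\alpha,\beta\in T_H).
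\]
\end{defn}

Thus $E_0=\QQ$ and $E_1=U$. Taking $\beta=0$ shows that $e_H(\alpha)^2=0$ in $E$.

\begin{lem}\label{lem.span}
For each $H$, the additive group generated by the $r_H(\alpha,\beta)$ is a $\QQ$-vector space.
\end{lem}

\begin{proof}
Applying \eqref{eq.dist} to each of the three products gives
$r_H(\alpha,\beta)=\iota_H(m)^2\sum r_H(\alpha',\beta')$, where the sum runs over the pairs with $m\alpha'=\alpha$ and $m\beta'=\beta$. So the group is divisible.
\end{proof}

Following \cite{CH18}, for a commutative monoid $M$ with a distinguished element $1$, let $\Sym M$ be the commutative semiring generated by the elements of $M$, subject to the addition of $M$ and to the identification of $0,1\in M$ with the zero and the unit. We put $\cA:=\Sym(\QQ R)$, which is a $\QQ$-algebra.

\begin{defn}
Let $M$ be the disjoint union of $N$ and the set of pairs $(\sigma,u)$ with $\sigma$ a long scale and $u\in U_{<\sigma}$. Extend the addition of $N$ by
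\[
(\sigma,u)+a:=(\sigma,u)\quad(a\in N),\qquad(\sigma,u)+(\sigma',u'):=(\max(\sigma,\sigma'),u+u').
\]
Let $S$ be the quotient of $\Sym M$ by the relations
\begin{equation}\label{eq.three}
(\sigma,e_H(\alpha))\cdot(\sigma,e_H(\beta))=(\sigma,e_H(\alpha+\beta))\cdot(\sigma,e_H(\alpha)+e_H(\beta))
\end{equation}
for $H<\sigma$ wild and $\alpha,\beta\in T_H$.
\end{defn}

\subsection{The main result about definable sets}

A \emph{monomial} is a formal product
\[
\mu=(\sigma_1,u_1)\cdots(\sigma_k,u_k)\,a_1\cdots a_l\qquad(a_i\in N\setminus\{0\}).
\]
Its shape lists the $\sigma_i$ and the classes $\langle a_i\rangle$ with $a_i\notin\NN$. Its degree is $k$, and its \emph{value} is
\[
v(\mu):=u_1\cdots u_k\otimes a_1\cdots a_l\in E_k\otimes\cA.
\]
Every element of $S$ is represented by a finite formal sum $s$ of monomials. Let $v(s)$ be the sum of their values. Let $D(s)$ be the set of shapes of positive degree that are $\le$ the shape of some summand.

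Given such a set $D$, call a monomial of degree $k$ \emph{negligible} if its shape is $\le$ some member of $D$ of degree greater than $k$. Let $W(D)\subseteq E\otimes\cA$ be the additive group generated by the values of the negligible monomials.

\begin{thm}\label{thm.main}
Let $G$ be a discretely ordered abelian group with $G/pG$ finite for every prime $p$.
\begin{enumerate}
\item There is a semiring isomorphism $\Phi\colon S\to\Ks$ with the following values. It sends $a\in N$ to the class of $[0,a)$, and $(\sigma,0)$ to the class of any segment of scale $\sigma$. If $a\in\QQ G_\sigma$ has level $H$ and $a<g\in G_\sigma$, then
\[
\Phi(\sigma,e_H(\bar a))=\Phi(\sigma,0)+\bigl[(a,g)\bigr].
\]
\item Two sums of monomials $s,s'$ are equal in $S$ if and only if
\[
D(s)=D(s')\quad\text{and}\quad v(s)-v(s')\in W(D(s)).
\]
\end{enumerate}
\end{thm}

If $G$ is a $\ZZ$-group, then $G$ is the only long scale and $U=0$. So $S=\Sym(N\cup\{\infty\})$, and we recover \cite[Theorem~2.3.4 and Proposition~5.1.2]{CH18}. Corollary~\ref{cor.inv} expresses the invariants in (2) directly in terms of definable sets.

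\section{Construction of $\Phi$}\label{sec.constr}

\subsection{Recall: quantifier elimination, piecewise linearity, hyper-cardinality}\label{sec.recall}

For $a\in Q$ and $H\in\cH$, a \emph{ray with data $(a,H)$} is either the set $\{x\in Q\mid x-a>\QQ H\}$ or its union with $a+\QQ H$. The case $H=G$ gives $\emptyset$ and $Q$. Rays are totally ordered by inclusion. If $\rho$ and $\rho'$ have data $(a,H)$ and $(b,K)$, then $Q\setminus(-\rho)$ is a ray with data $(-a,H)$, and $\rho+\rho'$ is a ray with data $(a+b,H\cup K)$.

A \emph{half-space} in $Q^n$ is the preimage of a ray under a linear form with rational coefficients. A \emph{polyhedron} is a finite intersection of half-spaces. A map is \emph{affine} if its components are such linear forms plus constants from $Q$. Affine images of polyhedra are polyhedra, by Fourier--Motzkin elimination: finitely many conditions $t-x_i\in\rho_i$ and $y_j-t\in\rho'_j$, with at least one of each kind, have a solution $t\in Q$ if and only if $y_j-x_i\in\rho_i+\rho'_j$ for all $i,j$.

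\begin{fact}\label{fact.qe}
\begin{enumerate}
\item Every definable subset of $G^n$ is a Boolean combination of traces of half-spaces and of cosets of $mG^n$, for some $m$.
\item The domain of a definable map has a finite definable partition such that the map is affine on each part.
\end{enumerate}
\end{fact}

Part (1) is \cite[Proposition~3.4]{HH} together with the finiteness of $G/mG$. Part (2) is \cite[Corollary~1.10]{CH11}.

Call a definable set \emph{short} if it lies in $[0,a)^n$ for some $a\in N$. By (1) and Presburger's quantifier elimination, the short sets are exactly the subsets of such cubes that are definable in the ordered group $R$. The bounded case of \cite{CH18} thus gives the following.

\begin{fact}[{\cite[Lemma~2.2.5, Proposition~4.1.5]{CH18}}]\label{fact.short}
Every short set is in definable bijection with a finite disjoint union of products of intervals $[0,a)$ with $a\in N$. Short sets $X$ have a hyper-cardinality $\#X\in\cA$ which is additive, multiplicative and invariant under definable bijections, and $\#[0,a)=a$. The natural map $\Sym N\to\cA$ is injective.
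\end{fact}

\begin{lem}\label{lem.normal}
Let $X\subseteq G^n\times G$ be definable. There is an $m$ such that for each $c\in G$, the function $\one_X(y,c+mt)$ is a $\ZZ$-linear combination of functions $\one_Y(y)\one_\rho(t-f(y))$, with $Y$ definable, $\rho$ a ray and $f\colon Y\to G$ affine.
\end{lem}

\begin{proof}
Take $m$ from Fact~\ref{fact.qe}. After the substitution, $X$ is a Boolean combination of conditions on $y$ and of conditions $t-\lambda(y)\in\rho$, with $\lambda$ a linear form. As rays are nested, a conjunction of conditions of the second kind is equivalent to a single one on each part of a finite definable partition of $G^n$. Refine the partition so that $\lambda(y)$ is constant modulo $G$ on each part, and move this constant into $\rho$.
\end{proof}

\subsection{An integral in one variable}

\begin{lem}\label{lem.levels}
Let $K\in\cH\setminus\{0,G\}$, and let $\phi$ be an odd function from $T_K$ to an abelian group, with $\phi(0)=0$. Then $\iota_K(m)\sum_{m\beta=0}\phi(\beta)=0$, and for $a\in T$,
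\[
\sum_{\substack{b\in T,\ mb=a\\ \lev(b)=K}}\phi(\bar b)=
\begin{cases}
\iota_K(m)\sum_{m\beta=\bar a}\phi(\beta)&\text{if $a$ has level $K$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
In the first sum, the terms for $\beta$ and $-\beta$ cancel unless $2\beta=0$. If some $\beta$ of order $2$ occurs, then $2\phi(\beta)=0$, and $m$ and $\iota_K(m)$ are even. This proves the first claim. If $\lev(a)\supsetneq K$, the second sum is empty. Otherwise $a$ has a class $\alpha\in T_K$, and since $T(K)$ is divisible, the elements $b$ map $\iota_K(m)$-to-one onto the non-zero solutions of $m\beta=\alpha$. When $\alpha=0$, apply the first claim.
\end{proof}

Define $e\colon T\to U$ by $e(0):=0$ and $e(a):=e_K(\bar a)$ for $a$ of level $K$. For $H\in\cH$, put $e(a,H):=e(a)$ if $a\notin T(H)$, and $e(a,H):=0$ otherwise. This is an odd function of $a$. Summing Lemma~\ref{lem.levels} over the levels $K\supseteq H$ gives
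\begin{equation}\label{eq.global}
e(a,H)=\sum_{b\in T,\ mb=a}e(b,H).
\end{equation}

\begin{lem}
For a ray $\rho$ with data $(a,H)$, the element $e(\rho):=e(a,H)$ depends only on $\rho\cap G$.
\end{lem}

\begin{proof}
Let a ray with data $(a',H')$ have the same trace. By symmetry we may assume $e(a,H)\ne0$. Then $K:=\lev(a)$ contains $H$, the quotient $G/K$ is dense, and $\rho\cap G=\{x\in G\mid x>a\}$. This set is invariant under $H'$, so $H'\subseteq K$ by \eqref{eq.level}. If $a'-a\notin\QQ K$, density gives a $g\in G$ with $K<g<|a'-a|/2$. By \eqref{eq.level}, both $(a-g,a)$ and $(a,a+g)$ are non-empty, and an element of one of them distinguishes the two traces. Hence $a'-a\in\QQ K$, and $e(a',H')=e(a,H)$.
\end{proof}

A function $G^n\to E$ is \emph{constructible} if it has finite image and definable fibres. A \emph{step function} is an $E$-linear combination of functions $\one_{\rho\cap G}$. The non-empty traces of rays form a chain, so their characteristic functions are linearly independent. Hence there is an $E$-linear functional $I$ on step functions with $I(\one_{\rho\cap G})=e(\rho)$. It vanishes on constants and is invariant under translations. It is also invariant under $t\mapsto-t$, because $\one_\rho(-t)=1-\one_{Q\setminus(-\rho)}(t)$ and $e(a,H)$ is odd.

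\begin{defn}
For constructible $f\colon G\to E$, choose $m$ such that all functions $t\mapsto f(c+mt)$ are step functions, and put
\[
\int f(t)\,dt:=\sum_{c\in G/mG}I\bigl(t\mapsto f(c+mt)\bigr).
\]
We write $\int X$ for the integral of $\one_X$.
\end{defn}

The sum does not depend on the representatives $c$. By \eqref{eq.global}, it does not change when $m$ is replaced by a multiple, so it does not depend on $m$ either. For the same reason, for every $m$,
\begin{equation}\label{eq.split}
\int f(t)\,dt=\sum_{c\in G/mG}\int f(c+mt)\,dt.
\end{equation}
For example, points have integral $0$, and $\int(a,b)=e(a)-e(b)$ for $a<b$ in $Q$.

\begin{lem}\label{lem.int1}
If $f\colon G^n\times G\to E$ is constructible, then so is $y\mapsto\int f(y,t)\,dt$. If $X,X'\subseteq G$ are in definable bijection, then $\int X=\int X'$.
\end{lem}

\begin{proof}
The first claim follows from Lemma~\ref{lem.normal}. The integral is invariant under translations and reflection, and $\int mX=\int X$ by \eqref{eq.split}. By Fact~\ref{fact.qe}, we may assume that $mX'=kX+g$ with $k\in\ZZ\setminus\{0\}$ and $g\in G$. The second claim follows.
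\end{proof}

\subsection{Long segments}

In a commutative monoid, write $x\le y$ if $y=x+z$ for some $z$. Say that $x$ \emph{eats} $y$ if $x+y=x$; then every $x'\ge x$ eats $y$ as well. An \emph{idempotent} is an element $j$ with $j+j=j$. It eats every idempotent $j'\le j$, so idempotents with $j\le j'\le j$ are equal. The set
\[
\Gamma(j):=\{j+x\mid x\le j\}=\{x\mid j\le x\le j\}
\]
is a group with neutral element $j$: if $j=x+z$, the inverse of $j+x$ is $j+z$. When computing in this group, we write $0$ for its neutral element.

\begin{lem}
For each long scale $\sigma$, there is a unique idempotent $j_\sigma\in\Ks$ with $j_\sigma\le[J]\le j_\sigma$ for all segments $J$ of scale $\sigma$.
\end{lem}

\begin{proof}
Suppose first that $\sigma$ is archimedean. Put $L:=G_\sigma$, let $a,b\in G\cap\sigma$, and choose $k$ with $a\le kb$. Since $\iota_L(p)>p$ for some $p$, there is a power $m$ of $p$ with $\iota_L(m)\ge3km$. By \eqref{eq.dense}, there is a $d\in(b/(3m),b/(2m))$, and $L/mL$ has representatives $c\in(0,b/2)$. The sets $c+m\cdot[0,d)$ are disjoint subsets of $[0,b)$, while $[0,a)$ is covered by $3km$ translates of $[0,d)$. Thus any two segments of scale $\sigma$ embed into each other.

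It follows that the class $x$ of a segment satisfies $2x\le x$. The same holds for $\sigma\in\cH$, by the maps $t\mapsto2t$ and $t\mapsto2t+1$. Write $x=2x+w$. Then $j_\sigma:=x+w$ is idempotent and $x=x+j_\sigma$.
\end{proof}

\begin{lem}\label{lem.eat}
Let $\sigma$ be long, and let $h\colon Y\to G_{\ge0}$ be definable with $\sigma$-bounded image. Then $[Y]j_\sigma$ eats the class of
\[
Y^h:=\{(y,t)\in Y\times G\mid0\le t<h(y)\}.
\]
\end{lem}

\begin{proof}
If $\sigma=H\in\cH$, translate the fibres of $Y\times H_{\ge0}$ by $h$.

Let $\sigma$ be archimedean, put $L:=G_\sigma$, and fix $a\in G\cap\sigma$. As $\sigma$ lies above a non-zero member of $\cH$, the first case settles the functions $h$ with values in $\NN$. Choose a prime $p$ with $q:=\iota_L(p)-p>0$. The inclusion $\ZZ/q\ZZ\to L/qL$ splits, since $\ZZ/q\ZZ$ is injective as a module over itself. So there is a subgroup $L'\subseteq L$ such that $L/L'$ is cyclic of order $q$ and generated by $1$.

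We must show that $[Y^h]$ has image $0$ in $\Gamma([Y]j_\sigma)$, and this image is additive in $h$. Writing $h=(h+2a)-2a$ and subtracting functions with values in $\{0,\dots,q-1\}$, we reduce to the case where $h\ge a$ and $h$ takes values in $L'$.

For a subgroup $P\subseteq L$ of finite index, let $\theta(P,h)\in\Gamma([Y]j_\sigma)$ be the image of $\{(y,t)\in Y^h\mid t\in P\}$. This set is definable, since $P$ contains some $mL=mG\cap L$. Suppose that $h$ takes values in $P$. Then every coset $c+P\subseteq L$ gives the same class as $P$. Indeed, we can take $c\in[0,a)$ by \eqref{eq.dense}, and send $t$ to $t-c$ if $t\ge c$, and to $t-c+h(y)$ otherwise.

Apply this to $(L',h)$ and to $(pL',ph)$. Since $[L':pL']=\iota_L(p)$, we obtain $\theta(L,h)=q\,\theta(L',h)$ and
\[
p\,\theta(L',h)=\theta(L',ph)=\iota_L(p)\,\theta(pL',ph)=\iota_L(p)\,\theta(L',h).
\]
Hence $\theta(L,h)=0$.
\end{proof}

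\subsection{The relations}

For a long scale $\sigma$ and a $\sigma$-bounded definable set $X\subseteq G$, write $[X]_\sigma:=j_\sigma+[X]\in\Gamma(j_\sigma)$.

\begin{lem}\label{lem.psi}
Let $\sigma$ be long and $L:=G_\sigma$.
\begin{enumerate}
\item We have $[H_{\ge0}]_\sigma=0$ for all $H\in\cH$ with $H\le\sigma$. Every segment of scale $\sigma$ has class $j_\sigma$.
\item There is a homomorphism $\psi_\sigma\colon U_{<\sigma}\to\Gamma(j_\sigma)$ with
$[(a,b)]_\sigma=\psi_\sigma(e(a)-e(b))$ for all $a<b$ in $\QQ L$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem.eat}, points and intervals with end points in $L$ vanish in $\Gamma(j_\sigma)$. So $\eta(a):=[(a,g)]_\sigma$, for any $g\in L$ with $g>a$, defines a function on $\QQ L/L=T(L)$. It satisfies $\eta(0)=0$ and $[(a,b)]_\sigma=\eta(a)-\eta(b)$. By reflection, $\eta$ is odd. Also $\eta(a+1/2)=\eta(a)$, since $(a,a+1/2)$ is finite.

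For every non-zero convex subgroup $K\subseteq L$, we have
\begin{equation}\label{eq.torsion}
\sum_{b\in T(K),\ mb=0}\eta(b)=0.
\end{equation}
Indeed, the terms with $2b\ne0$ cancel in pairs. If $m$ is odd, only $b=0$ remains. If $m$ is even, the remaining terms come in pairs $b,b+1/2$, each contributing $2\eta(b)=0$.

(1) We may assume $H\ne0$. Put $z:=[H_{>0}]_\sigma=[H_{\ge0}]_\sigma$. Splitting into classes modulo $mH$ puts $H_{>0}$ in bijection with the disjoint union of the sets $\{t\in H\mid t>-c/m\}$, for $c\in H/mH$. These have classes $\eta(-c/m)+z$, so $z=\iota_H(m)z$ by \eqref{eq.torsion}. In particular, $z$ is killed by $m_0:=\iota_H(2)-1\ge1$. As $m_0$ divides $\iota_H(m_0)$, we get $z=\iota_H(m_0)z=0$. Thus $j_\sigma$ eats every segment $J$ of scale $\sigma$, and $[J]=[J]+j_\sigma=j_\sigma$.

(2) Splitting $(a,g)$ into classes modulo $mL$ gives the intervals with end points $(a-c)/m$ and $(g-c)/m$. By \eqref{eq.torsion}, therefore,
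\begin{equation}\label{eq.eta}
\eta(a)=\sum_{b\in T(L),\ mb=a}\eta(b).
\end{equation}
Let $H<\sigma$. If $a\in\QQ L$ has level $H$, then $a+\QQ H$ misses $G$, so $\eta(a)$ depends only on $\bar a\in T_H$. We obtain an odd function $\eta_H$ on $T_H$, where we put $\eta_H(0):=0$.

If $G/H$ is discrete, let $d\in L$ lift its least positive element, and choose $g\in(a-d,a)$ by \eqref{eq.level}. Then $(g,a)=g+H_{>0}$, so $\eta(a)=0$ by (1). If $G/H$ is dense, then \eqref{eq.eta} and Lemma~\ref{lem.levels}, applied to all levels, show that $\eta_H$ satisfies \eqref{eq.dist}. So $e_H(\alpha)\mapsto\eta_H(\alpha)$ defines $\psi_\sigma$.
\end{proof}

The next proposition makes this computation uniform in families.

\begin{prop}\label{prop.fibre}
Let $\sigma$ be long, and let $Y$ and $X\subseteq Y\times G$ be definable. Suppose that the projection of $X$ to the last coordinate is $\sigma$-bounded. Then the integral of each fibre $X_y$ lies in $U_{<\sigma}$, and with $Y_u:=\{y\in Y\mid\int X_y=u\}$,
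\[
[Y]j_\sigma+[X]=\sum_u[Y_u]\,\psi_\sigma(u).
\]
\end{prop}

\begin{proof}
Put $L:=G_\sigma$. Both sides are additive in $X$, with values in the group $\Gamma([Y]j_\sigma)$, and the statement can be checked on the parts of a finite definable partition of $Y$. Let $J:=L$ if $\sigma\in\cH$, and otherwise let $J:=[-b,b)$ with $b\in G\cap\sigma$ large. Split the last coordinate into classes modulo $mL$ and rescale. By Lemma~\ref{lem.normal}, we may then assume that
\[
X_y=J\cap(f(y)+\rho),
\]
with $f\colon Y\to G$ definable and $\rho$ a ray with data $(a,H)$. If all $X_y$ are empty, or all are equal to $J$, both sides equal $[Y]j_\sigma$. So assume that $\emptyset\ne X_y\ne J$ for all $y$. Then $\int X_y=e(a,H)$.

For each $y$, there are $t_1<t_2$ in $J$ with $t_1\notin X_y$ and $t_2\in X_y$. Thus $t_2-t_1\notin H$, which gives $H<\sigma$. Moreover, $f(y)+a$ lies between $t_1$ and $t_2$ modulo $\QQ H$. After moving a constant from $f$ into $\rho$, we may assume that $a\in\QQ L$ and that $f$ has $\sigma$-bounded image.

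Translate each fibre by $-f(y)$, and put $X':=\{t\in\rho\cap G\mid t<g\}$ for a large $g\in L$. If $\sigma\in\cH$, then $X$ has become $Y\times(X'\sqcup(g+L_{\ge0}))$. Otherwise, it has become a subset of $Y\times X'$ whose complement has fibres $[b-f(y),g)$. By Lemmas~\ref{lem.psi} and~\ref{lem.eat}, in both cases
\[
[Y]j_\sigma+[X]=[Y]\cdot[X']_\sigma.
\]
If $a\notin T(H)$, then $X'=(a,g)$. If $a\in T(H)$, we may take $a\in L$, and $X'$ is obtained from $(a,g)$ by removing $a+H_{>0}$ or by adding $a+H_{\le0}$. Either way, $[X']_\sigma=\psi_\sigma(e(a,H))$ by Lemma~\ref{lem.psi}.
\end{proof}

\begin{prop}
There is a semiring homomorphism $\Phi\colon S\to\Ks$ which sends $a\in N$ to the class of $[0,a)$ and $(\sigma,u)$ to $\psi_\sigma(u)$.
\end{prop}

\begin{proof}
The element $j_\sigma$ eats $[0,a)$ for $a\in N$. For long scales $\tau\le\sigma$, the homomorphism $\Gamma(j_\tau)\to\Gamma(j_\sigma)$ given by adding $j_\sigma$ sends $\psi_\tau(u)$ to $\psi_\sigma(u)$, as one sees on the generators $e(a)$. So the map is additive on $M$, and it extends to $\Sym M$.

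To verify \eqref{eq.three}, choose representatives $a,b\in\QQ G_\sigma$ of $\alpha,\beta$. Take $a=0$ if $\alpha=0$, take $b=0$ if $\beta=0$, and take $b=-a$ if $\alpha+\beta=0$. Then $e(a)$, $e(b)$, $e(a+b)$ are $e_H(\alpha)$, $e_H(\beta)$, $e_H(\alpha+\beta)$. Put $\eta:=\psi_\sigma\circ e$. For $g\in G_\sigma$ with $g>a+b$, consider the triangle
\[
X:=\{(x,y)\in G^2\mid x>a,\ y-x>b,\ y<g\}.
\]
Its fibres over $x\in(a,g-b)$ have integral $e(b)$. Its fibres over $y\in(a+b,g)$ have integral $e(a)+e(b)$. Apply Proposition~\ref{prop.fibre} in both directions and add $j_\sigma^2$. Multiplication $\Gamma(j_\sigma)\times\Gamma(j_\sigma)\to\Gamma(j_\sigma^2)$ is biadditive, so we obtain
\[
(\eta(a)+\eta(b))\,\eta(b)=j_\sigma^2+[X]=\eta(a+b)\,(\eta(a)+\eta(b)).
\]
This holds for all $a,b\in\QQ G_\sigma$. The case $b=0$ shows that the square of every value of $\eta$ is $0$ in $\Gamma(j_\sigma^2)$. Hence the left-hand side equals $\eta(a)\eta(b)$.
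\end{proof}

\section{Surjectivity of $\Phi$}\label{sec.surj}

\subsection{Squeezing definable sets between cuboids}

\begin{defn}
A definable set $X\subseteq G^n$ is a \emph{block} if there are cuboids $C,C'\subseteq G^n$ of the same shape, a point $x^*\in G^n$ and linearly independent $v_1,\dots,v_n\in\ZZ^n$ such that $X$ embeds into $C'$ and
\[
x^*+t_1v_1+\dots+t_nv_n\in X\quad\text{for all }(t_1,\dots,t_n)\in C.
\]
We call the shape of $C$ the shape of the block.
\end{defn}

\begin{prop}\label{prop.block}
Every definable set is a finite disjoint union of blocks.
\end{prop}

\begin{proof}
We first describe a non-empty polyhedron $I\subseteq Q$. It has the form $\rho\setminus\rho'$ for rays with data $(a,H)$ and $(a',H')$. Put $K:=H\cup H'$. If $a'-a>\QQ K$, then $I$ contains the middle third of the interval from $a$ to $a'$ in $Q$, and we give $I$ the width $\langle a'-a\rangle$. Otherwise $a'-a\in\QQ K$, the set $I$ is an initial or final part of $a+\QQ K$, and we give it the width $K$. In both cases, this is the least width $\sigma$ for which $I-I$ is $\sigma$-bounded.

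By Fact~\ref{fact.qe} and substitutions $x\mapsto c+mx$, it suffices to treat a non-empty set $X=P\cap G^n$ with $P$ a polyhedron. Write
\[
P=\{x\in Q^n\mid\lambda_j(x)\in I_j\text{ for all }j\},\qquad I_j=\lambda_j(P),
\]
where the $\lambda_j$ are finitely many linear forms with integer coefficients, including the coordinates. Let $w_j$ be the width of $I_j$.

Suppose that some $w_j$ is degenerate, and let $H$ be the largest proper convex subgroup of $G_{w_j}$. Then $\lambda_j(X)$ meets only finitely many cosets $g+H$, and we partition $X$ by the conditions $\lambda_j(x)\in g+\QQ H$. This keeps the list of forms, lowers $w_j$ and raises no other width. There are only finitely many degenerate classes, so the process stops. We may thus assume that all $w_j$ are scales. After changing signs, each $I_j$ of width $K\in\cH$ is a final part of a coset of $\QQ K$. Let $F_K$ be the set of those $j$ for which it is a proper part. Fix $x^0\in X$.

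We next choose the vectors $v_i$. For $\sigma$ among the $w_j$, let $V_\sigma\subseteq\QQ^n$ be the common kernel of the $\lambda_j$ with $w_j<\sigma$, and let $V'_\sigma$ be the common kernel of those with $w_j\le\sigma$. These spaces form a flag from $\QQ^n$ to $0$.

If $F_K\ne\emptyset$, we claim that some $v\in V_K$ satisfies $\lambda_j(v)>0$ for all $j\in F_K$. Otherwise, by Gordan's theorem of the alternative, a non-trivial combination $\sum_{j\in F_K}c_j\lambda_j$ with rational $c_j\ge0$ vanishes on $V_K$. It is then a combination of forms of width less than $K$, so it is bounded on $P-x^0$ by an element of $K$. Each $\lambda_j$ with $j\in F_K$ is bounded below on $P-x^0$ by an element of $K$. Hence one of them is also bounded above by an element of $K$, which is absurd.

For each $\sigma$, choose integer vectors $v_i\in V_\sigma$ that map to a basis of $V_\sigma/V'_\sigma$, and put $\sigma_i:=\sigma$ for these $i$. A non-empty open cone spans its ambient space, so by the claim we can arrange that
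\[
\lambda_j(v_i)>0\quad\text{whenever }\sigma_i=K\text{ and }j\in F_K.
\]
The claim also shows that some $\sigma_i$ equals $K$ if $F_K\ne\emptyset$. The $v_i$ form a basis of $\QQ^n$, and $\lambda_j(v_i)=0$ for $\sigma_i>w_j$.

The $i$-th coordinate form of this basis vanishes on $V'_{\sigma_i}$. It is therefore a combination of the $\lambda_j$ with $w_j\le\sigma_i$, and it is $\sigma_i$-bounded on $P-x^0$. Clearing denominators, we embed $X$ into a cuboid $C'$ with factors of scales $\sigma_1,\dots,\sigma_n$.

It remains to find $C$. For each archimedean $w_j$, choose a point of $P$ at which $\lambda_j$ is the midpoint of a subinterval of $I_j$ with length in $w_j$. Let $x'\in P$ be the average of $x^0$ and these points. By convexity, for each such $j$ there is a $\delta_j\in w_j$ such that $\lambda_j(x')\pm\delta_j\in I_j$. Let $t_i$ range over the set
\[
Z_i:=\begin{cases}
\{t\in Q\mid|t|\le\varepsilon_i\},\text{ with }\varepsilon_i\in\sigma_i,&\text{if $\sigma_i$ is archimedean,}\\
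\{t\in\QQ K\mid t\ge\varepsilon_i\},\text{ with }\varepsilon_i\in K,&\text{if }\sigma_i=K\in\cH.
\end{cases}
\]
Choose the archimedean $\varepsilon_i$ sufficiently small. Then choose the others sufficiently large, in increasing order of the scales. We check that $\lambda_j(x')+\sum_it_i\lambda_j(v_i)$ lies in $I_j$ for each $j$; only terms with $\sigma_i\le w_j$ occur.
\begin{itemize}
\item If $w_j$ is archimedean, the terms with $\sigma_i<w_j$ are infinitesimal compared with $\delta_j$, and the others add up to less than $\delta_j/2$ in absolute value.
\item If $w_j=K$, the sum lies in $\QQ K$, which suffices for $j\notin F_K$. For $j\in F_K$ the sum is positive: the terms with $\sigma_i<K$ are bounded by an element of $K$, and those with $\sigma_i=K$ outweigh them.
\end{itemize}
Write $x'=x^0+\sum s_iv_i$, so that $s_i\in\QQ G_{\sigma_i}$. Then $x^0+\sum t'_iv_i\in X$ whenever $t'_i\in G\cap(s_i+Z_i)$ for all $i$. Each set $G\cap(s_i+Z_i)$ contains a translate of a segment of scale $\sigma_i$, by \eqref{eq.dense} in the archimedean case. This gives $C$ and $x^*$.
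\end{proof}

\subsection{Proof of surjectivity}

\begin{prop}\label{prop.surj}
The map $\Phi$ is surjective.
\end{prop}

\begin{proof}
We first show that $[C]+[X]$ lies in the image whenever $X$ is a definable subset of a cuboid $C$. We use induction on the degree of the shape of $C$; in degree $0$, apply Fact~\ref{fact.short}. Otherwise write $C=Y\times J$, with $Y$ a cuboid and $J$ a segment of long scale $\sigma$. Proposition~\ref{prop.fibre} gives $[C]+[X]=\sum_u[Y_u]\psi_\sigma(u)$, a finite sum. This element eats $[C]=[Y]\psi_\sigma(u)+[Y]\psi_\sigma(-u)$. Hence
\[
[C]+[X]=\sum_u\Bigl(([Y]+[Y_u])\,\psi_\sigma(u)+[Y]\,\psi_\sigma(-u)\Bigr),
\]
which lies in the image by induction.

Now let $X$ be a block, with cuboids $C$ and $C'$. If the degree is $0$, then $X$ is in bijection with a short set, and Fact~\ref{fact.short} applies. Otherwise $[C]$ and $[C']$ are idempotent, and each is at most a multiple of the other, so they are equal. From $[C']\le[X]\le[C']$ we get $[X]=[C']+[X]$, which lies in the image. Proposition~\ref{prop.block} completes the proof.
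\end{proof}

\section{Injectivity of $\Phi$}\label{sec.inj}

\subsection{An invariant: the iterated integral}

\begin{lem}\label{lem.identity}
For $a,b\in T$ and $H,K\in\cH$, the following holds in $E$:
\[
e(a,H)\,e(b,K)=\bigl(e(a,H)+e(b,K)\bigr)\,e(a+b,H\cup K).
\]
\end{lem}

\begin{proof}
By symmetry, let $H\subseteq K$. If $a,b\in T(K)$, both sides vanish. Otherwise let $L\supseteq K$ be the largest level of a non-zero element of $\{a,b\}$, and let $\alpha,\beta\in T_L$ be the classes of $a,b$. If $\alpha$, $\beta$ and $\alpha+\beta$ are non-zero, the identity is $r_L(\alpha,\beta)=0$. The other cases are:
\begin{itemize}
\item $\alpha=0$, where $e(b,K)=e(a+b,K)=e_L(\beta)$;
\item $\beta=0$, where $e(a,H)=e(a+b,K)=e_L(\alpha)$;
\item $\alpha+\beta=0$, where $e(a,H)=-e(b,K)=e_L(\alpha)$.
\end{itemize}
In each of them, the identity follows from $e_L(\alpha)^2=e_L(\beta)^2=0$.
\end{proof}

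By Lemma~\ref{lem.int1}, we can integrate a constructible function on $G^n$ one variable at a time. For definable $X\subseteq G^n$, this yields $\int X\in E_n$.

\begin{prop}\label{prop.int}
The iterated integral does not depend on the order of the variables. If $X,X'\subseteq G^n$ are in definable bijection, then $\int X=\int X'$.
\end{prop}

\begin{proof}
For the first claim, it suffices to exchange two variables $x,y$. We may split either variable into congruence classes by \eqref{eq.split}, and we may reflect it. By Lemma~\ref{lem.normal}, this reduces us to functions $\one_\rho(x)\one_{\rho'}(y-qx)$ with $q\in\QQ$. The claim is clear for a function of $x$ times a function of $y$, so let $q=k/m\ne0$. The substitutions $x=c+mx'$ and $y=d+ky'$, followed by passing to a complement if $k<0$, reduce to $q=1$.

Let $\rho$ and $\rho'$ have data $(a,H)$ and $(b,K)$. Integrating first over $y$ gives $e(a,H)e(b,K)$. For the other order, fix $y\in G$. If $y\notin\rho+\rho'$, the function of $x$ is zero. Otherwise $\rho$ and $y-\rho'$ cover $Q$, so the function is $\one_\rho(x)+\one_{\rho'}(y-x)-1$, with integral $e(a,H)+e(b,K)$. Integration over $y$ multiplies this by $e(a+b,H\cup K)$. The two results agree by Lemma~\ref{lem.identity}.

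For the second claim, we may assume that the bijection and its inverse are affine. If the linear part of the bijection is singular, then $X'$ lies in an affine hyperplane. So does $X$, which is fixed pointwise by the composite of the two affine maps. Both integrals are then $0$: integrate first over a variable that occurs in the equation of the hyperplane. Otherwise $mX'=BX+g$, where $g\in G^n$ and $B$ is a non-singular integer matrix. Such a matrix is a product of permutation matrices, integer shears and integer diagonal matrices. These, like translations, preserve the integral by the first claim and Lemma~\ref{lem.int1}.
\end{proof}

\subsection{More invariants: shapes}

Let $\Sh(X)$ be the set of shapes of the cuboids that embed into $X$. Let $\deg X$ be the supremum of their degrees, with $\deg\emptyset=-\infty$.

\begin{lem}\label{lem.shape}
If a cuboid embeds into a finite disjoint union of cuboids, then its shape is $\le$ the shape of one of them. Consequently, if $[X]=\Phi(s)$, then $\Sh(X)$ consists of the shapes that are $\le$ the shape of some summand of $s$.
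\end{lem}

\begin{proof}
Let $\cG\succ G$ be $|G|^+$-saturated. For a scale $\tau$, let $\cG_\tau$ be the convex subgroup generated by the sets $J(\cG)$, where $J$ runs over the segments of scale $\tau$. For $x\in\cG^n$, let $\rk_\tau(x)$ be the dimension of the $\QQ$-span of its coordinates in $\QQ\cG/(Q+\QQ\cG_\tau)$. Definable injections and their inverses are piecewise affine, so they preserve these ranks. On a cuboid of shape $(\sigma'_i)$, we have $\rk_\tau\le|\{i\mid\sigma'_i>\tau\}|$.

Let $J_1\times\dots\times J_n$ be the given cuboid, with scales $\sigma_1\ge\dots\ge\sigma_n$. For $\tau<\sigma_i$, the segment $J_i$ is not covered by finitely many translates of a $\tau$-bounded definable set. (For archimedean $\sigma_i$, this is where non-degeneracy is needed.) This is a first-order statement for each number of translates. By saturation, we can successively choose $x_i\in J_i(\cG)$ with
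\[
x_i\notin Q+\QQ x_1+\dots+\QQ x_{i-1}+\QQ\cG_\tau\quad\text{for all scales }\tau<\sigma_i.
\]
Then $\rk_\tau(x)=|\{i\mid\sigma_i>\tau\}|$ for all $\tau$. If the image of $x$ lies in a cuboid of shape $(\sigma'_i)$, taking $\tau=\sigma'_i$ shows that $\sigma_i\le\sigma'_i$.

For the second claim, note that for a monomial $\mu$ there are a cuboid $C$ of the same shape and an $m$ with $[C]\le\Phi(\mu)\le m[C]$.
\end{proof}

\subsection{Combining the integral with hyper-cardinality}

By Proposition~\ref{prop.block} and Lemma~\ref{lem.shape}, a definable set has degree at most $k$ if and only if it embeds into $B\times G^k$ for some short set $B$. For definable $X\subseteq B\times G^k$, put
\[
\#_kX:=\sum_{u\in E_k}u\otimes\#\Bigl\{b\in B\Bigm|\int X_b=u\Bigr\}\in E_k\otimes\cA.
\]
This is a finite sum, and it is additive in $X$.

\begin{lem}\label{lem.sharp}
\begin{enumerate}
\item If $\deg X<k$, then $\#_kX=0$.
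\item The element $\#_kX$ depends only on $[X]$.
\item For a monomial $\mu$ of degree $k$, we have $\#_k\Phi(\mu)=v(\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each fibre $X_b\subseteq G^k$ has degree less than $k$. So each of its blocks embeds into a cuboid in $G^k$ that has a short factor. A short subset of $G$ is a finite disjoint union of injective affine images of intervals $[0,a)$ with $a\in N$, so its integral is $0$. Hence $\int X_b=0$ by Proposition~\ref{prop.int}.

(2) Let $f\colon X\to X'\subseteq B'\times G^k$ be a definable bijection. By additivity and (1), we may assume that $f$ and $f^{-1}$ are affine and that $X$ is a block of degree $k$. Let $v_1,\dots,v_k$ be the vectors belonging to its long segments.

No long segment is bounded by an element of $R$. So if an affine function is bounded on $X$ by an element of $R$, its linear part kills $v_1,\dots,v_k$. Applied to the $B$-coordinates, this shows that these vectors span $0\times\QQ^k$. Applied to the $B'$-coordinates of $f$, it shows that the linear part of $f$ maps $0\times\QQ^k$ into $0\times\QQ^k$. Since $x^*$ and $x^*+v_i$ lie in $X$ for $i\le k$, the linear part of $f^{-1}$ inverts this restriction.

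Thus $f$ and $f^{-1}$ send fibres into fibres. They induce a definable bijection between the projections of $X$ to $B$ and of $X'$ to $B'$. Corresponding fibres have equal integrals by Proposition~\ref{prop.int}, and Fact~\ref{fact.short} gives $\#_kX=\#_kX'$.

(3) Every element of $\Gamma(j_\sigma)$ is the class of a subset of $G$, and $\int$ is a homomorphism on this group. It sends $\psi_\sigma(u)$ to $u$, as it does so for $u=e(a)$. Now take products.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}\label{sec.proof}

In view of Proposition~\ref{prop.surj}, it suffices to show that $\Phi(s)=\Phi(s')$ implies the conditions in (2), and that these conditions imply $s=s'$ in $S$.

\medskip\noindent\emph{The conditions are necessary.}
Let $\Phi(s)=\Phi(s')=[X]$. Lemma~\ref{lem.shape} gives $D(s)=D(s')=:D$. Grouping the monomials by degree gives partitions $X=\bigsqcup_kX_k=\bigsqcup_kX'_k$, with $v(s)=\sum_k\#_kX_k$ and $v(s')=\sum_k\#_kX'_k$.

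For $l<k$, we have $\#_k(X_k\cap X'_l)=0$ by Lemma~\ref{lem.sharp}. For $l>k$, write $[X_k\cap X'_l]$ as the image of a sum of monomials. By Lemma~\ref{lem.shape}, each of them has degree at most $k$, and its shape lies below a member of $D$ of degree $l$. They are thus negligible, and $\#_k(X_k\cap X'_l)\in W(D)$. It follows that $\#_kX_k\equiv\#_k(X_k\cap X'_k)$ modulo $W(D)$. By symmetry, $v(s)\equiv v(s')$.

\medskip\noindent\emph{The conditions are sufficient.}
Assume them, and put $D:=D(s)$. From now on we compute in $S$.

Let $\bar\sigma$ be a shape of positive degree. The monomials of this shape with all $u_i=0$ are idempotent, and each is at most a multiple of any other. So they all equal one element $c_{\bar\sigma}$. Comparing factors shows that every monomial of shape $\le\bar\sigma$ is $\le c_{\bar\sigma}$, and that every monomial of shape $\bar\sigma$ is $\ge c_{\bar\sigma}$. Let $c$ be the sum of the $c_{\bar\sigma}$ over the maximal elements $\bar\sigma$ of $D$. Write $s=s_0+s_+$ and $s'=s'_0+s'_+$, separating degree $0$ from positive degree. Then $s_+,s'_+\in\Gamma(c)$, so it suffices to prove
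\[
c+s_0=c+s'_0\quad\text{and}\quad s_+=s'_+.
\]

First, $c$ eats every negligible monomial $\mu$. Indeed, let $\mu$ have degree $k$ and shape $\le\bar\tau\in D$, with $\tau_{k+1}$ long. Replace the largest factor of $\mu$ from $N$ by $(\tau_{k+1},0)$, after inserting a factor $1$ if there is none. The new monomial eats $\mu$, and it is $\le c_{\bar\tau}\le c$.

The group $W(D)$ is graded. Since $\Sym N$ embeds into $\cA$, the degree $0$ part of our hypothesis gives $s_0+w=s'_0+w'$ in $\Sym N$, where $w$ and $w'$ are sums of negligible monomials. Hence $c+s_0=c+s'_0$.

For a monomial $\mu$ with shape in $D$, changing the sign of $u_1$ negates both $v(\mu)$ and $c+\mu\in\Gamma(c)$. After adding suitable negligible monomials, the difference of $s_+$ and $s'_+$ in $\Gamma(c)$ therefore has the form $c+r$, where $r$ is a sum of monomials with shapes in $D$ and $v(r)=0$. We must show that $c+r=c$.

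A monomial $\le c$ with a factor $(\sigma,0)$ is idempotent, so $c$ eats it. By expanding and discarding such monomials, we may assume that each $u_i$ occurring in $r$ is a non-zero element of some $U_H$. For each such $H$, let $\sigma_H$ be the least scale above $H$ that occurs in $r$. Since $(\sigma_i,u_i)=(\sigma_H,u_i)+(\sigma_i,0)$, we may also assume that $\sigma_i=\sigma_H$ whenever $u_i\in U_H$.

The relations of $E$ are homogeneous in each $U_H$. So $E=\bigoplus_\nu E_\nu$, where $\nu=(H_1,\dots,H_k)$ runs over the weakly decreasing tuples of wild subgroups. We may thus assume that all monomials of $r$ belong to one tuple $\nu$. Let $B$ be the additive monoid of all $b\in\Sym N$ with $b\prod_i(\sigma_{H_i},0)\le c$. Its group completion $\tilde B$ is a subgroup of $\cA$. The map
\[
U_{H_1}\times\dots\times U_{H_k}\times B\to\Gamma(c),\qquad(u_1,\dots,u_k,b)\mapsto c+b\prod_i(\sigma_{H_i},u_i)
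\]
is additive in each variable and symmetric in variables belonging to the same $H$. It kills the relations $r_H(\alpha,\beta)$ by \eqref{eq.three}, and hence their rational multiples by Lemma~\ref{lem.span}. So it induces a homomorphism $E_\nu\otimes_\ZZ\tilde B\to\Gamma(c)$.

The sum $r$ defines an element of $E_\nu\otimes_\ZZ\tilde B$. Its image in $\Gamma(c)$ is $c+r$, and its image in $E_\nu\otimes\cA$ is $v(r)=0$. The latter map is injective, because $E_\nu$ is torsion-free. Hence $c+r=c$. \qed

\section{Consequences}\label{sec.cons}

\subsection{Consequences for definable sets}

\begin{cor}
Every definable set is in definable bijection with a finite disjoint union of products of convex definable subsets of $G$.
\end{cor}

\begin{proof}
Since $e$ is odd, each $u\in U_{<\sigma}$ is a sum of elements $e(a)$. So $\Phi(\sigma,u)$ is the class of the disjoint union of a segment and finitely many intervals.
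\end{proof}

\begin{cor}\label{cor.inv}
Partition a definable set $X$ into blocks $X_i$, of degrees $k_i$. Let $D$ be the set of shapes of positive degree that are $\le$ the shape of some $X_i$. Then
\[
D\qquad\text{and}\qquad\sum_i\#_{k_i}X_i\in(E\otimes\cA)/W(D)
\]
do not depend on the partition, and they are complete invariants of $X$ up to definable bijection.
\end{cor}

\begin{proof}
Write $[X_i]=\Phi(s_i)$. By Lemma~\ref{lem.shape}, $D=D(\sum s_i)$, and the monomials of $s_i$ have degree at most $k_i$. Those of smaller degree are negligible, so $v(s_i)\equiv\#_{k_i}X_i$ modulo $W(D)$. Now apply Theorem~\ref{thm.main}.
\end{proof}

\begin{cor}
If $B$ is short and $[X]+[B]=[X']+[B]$, then $[X]=[X']$.
\end{cor}

\begin{proof}
Adding $B$ leaves $D$ unchanged and adds $\#B$ to the second invariant.
\end{proof}

\begin{cor}\label{cor.csb}
The following are equivalent.
\begin{enumerate}
\item Any two definable sets that embed into each other are in definable bijection.
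\item All half-lines $\{x\in G\mid x>a\}$, for $a\in Q$, are in definable bijection.
\item The group $G$ has no wild subgroup.
\end{enumerate}
In this case $\Ks\cong\Sym M$, where $M$ consists of $N$ and one idempotent for each long scale.
\end{cor}

\begin{proof}
The half-lines embed into each other by translations, so (1) implies (2). Their integrals are the elements $e(a)$, so (2) implies $U=0$. This is (3), by Lemma~\ref{lem.U}.

Assume (3). Then $U=0$, which gives the last assertion, and all monomials of positive degree have value $0$. For (1), let $s,t,t'$ be sums of monomials with $s+t+t'=s$ in $S$; we must show that $s+t=s$. By Theorem~\ref{thm.main}, $D(s+t)=D(s)$, and the degree $0$ parts satisfy $t_0+t'_0+w=w'$ in $\Sym N$, for sums $w,w'$ of negligible monomials. By Lemma~\ref{lem.shape}, the shape of each summand of $t_0$ lies below that of a summand of $w'$. So the summands of $t_0$ are negligible, $v(t)\in W(D(s))$, and $s+t=s$.
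\end{proof}

\subsection{Two examples}

\begin{exa}
Let $G=\ZZ^r$, ordered lexicographically. Then $R=\ZZ$, every archimedean class is degenerate, and no subgroup is wild. The long scales are the $r$ non-zero convex subgroups. Hence infinite definable sets are classified by $D$ alone. Each of them is in definable bijection with a disjoint union of cuboids of pairwise incomparable shapes, and these shapes are uniquely determined. For $r=1$, this is the classification by dimension of \cite{Clu}.
\end{exa}

\begin{exa}\label{ex.clausen}
Let $G=\ZZ[\sqrt2]\times\ZZ$, ordered lexicographically. The convex subgroup $H=0\times\ZZ$ is wild, with $\iota_H(n)=n$ and $T_H=\QQ[\sqrt2]/\ZZ[\sqrt2]$. For $q\in\QQ$, put $X_q:=\{x\in G\mid x>(q,0)\}$. The homomorphism $U_H\to\RR$ defined by \eqref{eq.F} sends $\int X_q$ to
\[
\sum_{n\ge1}\frac{\sin(2\pi nq)}{n^2}.
\]
This is $0$ for $q=0$, and it is $\frac{\sqrt3}{2}(1-\frac14+\frac1{16}-\frac1{25}+\cdots)>0$ for $q=1/3$. So $X_0$ and $X_{1/3}$ are not in definable bijection. By continuity of the series, the $X_q$ even fall into infinitely many classes. On the other hand, \eqref{eq.three} with $\beta=0$ gives $[X_q]^2=[X_q]\,j_G=j_G^2$. Thus all the squares $X_q\times X_q$ are in definable bijection with each other.
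\end{exa}

\end{document}
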